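# Heights and level sets: a short proof that $\mathfrak{gl}_2$ foams are equivalent to Bar-Natan cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Hogancamp, Putyra and Wehrli proved that the bicategory of $\mathfrak{gl}_2$ foams is equivalent to $\mathbf{BN}\times\mathbb Z$, where $\mathbf{BN}$ is Bar-Natan's bicategory of dotted cobordisms. We give a short proof, valid over every commutative ring and for all parameters $h,t$. We write down the inverse equivalence directly: it erases the red facets, with a sign given by Euler characteristics. It is bijective on 2-morphisms because red facets are level sets of a function, and any two functions are joined by a path. No foam evaluation and no basis theorem is used.

## 1. Introduction

Blanchet [Bl] made Khovanov homology strictly functorial by replacing the surfaces of Bar-Natan's theory [BN] with foams, which have blue (1-labelled) and red (2-labelled) facets. He showed that the two theories give the same link homology. Ehrig, Stroppel and Tubbenhauer [EST] identified certain foam algebras with Khovanov's arc algebras. The full comparison is due to Beliakova, Hogancamp, Putyra and Wehrli [BHPW, Theorems A and B]. They construct functors

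$$\mathcal E\colon \mathbf{BN}\times\mathbb Z\to\mathbf{Foam},\qquad \mathcal E_\Sigma\colon\mathbf{BN}(\Sigma_b)\to\mathbf{Foam}(\Sigma)$$

and prove that they are equivalences, of bicategories and of categories respectively.

Theirs is the only proof of the full statement that I know. It has five steps:

1. Complete each foam to a "shading", a pair of transverse surfaces.
2. Compare foams with the same blue part, by isotoping shadings and cutting red surfaces into discs and spheres.
3. Check that Blanchet's TQFT evaluation of closed foams respects the relations.
4. Construct dual families of cup and cap foams, giving a basis of every foam module.
5. Compare ranks with Bar-Natan's modules.

The inverse functor is then obtained by choosing an invertible foam for each web. Its signs are ratios of closed foam evaluations.

Among later works, Krushkal and Wedrich [KW] construct sign-coherent bases for closed webs. Schelstraete [Sc] proves a basis theorem for a graded variant of foams by rewriting theory. Goertz, Marino and Wedrich [GMW] construct monoidal 2-categories of both kinds from closed evaluations. Sano [Sa] fixes the functoriality of link homology without using foams.

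**What is new.** The equivalence is the theorem of [BHPW]. The new contributions are the following.

* A closed formula, (3) below, for the inverse of $\mathcal E$. It involves no choices and defines a strict 2-functor. Checking it on the relations (Section 3) replaces steps 3–5 and the separate construction of the inverse.
* A description of a foam by its blue surface and one real function (Section 4). Extending the function constructs foams, and interpolating between two functions compares them. This replaces steps 1 and 2.

We use no result about foams or cobordisms, not even that their modules are nonzero. The only inputs are the Morse lemma, isotopy extension, and Sard's theorem in its parametric form: if a smooth map $G\colon X\times\Lambda\to Y$ is transverse to a submanifold, then so is $G(\cdot,\lambda)$ for almost every $\lambda$. See [Hi, Chapters 3, 6, 8].

**Borrowed ideas.** Our heights are the Alexander numbering of regions. The sign was suggested by the Euler characteristic signs in the Robert–Wagner formula for closed foams [RW]. Presenting hypersurfaces as level sets is the Pontryagin–Thom construction. The dual dot $h-\bullet$, and the reading of relation (R3) below as a tangency between a red and a blue surface, come from [BHPW]. Lemmas 4 and 5 are versions of their Propositions 3.4 and 2.9, with new proofs.

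## 2. Definitions and statement

Fix a commutative ring $\Bbbk$ and $h,t\in\Bbbk$. Ambient manifolds and hypersurfaces are smooth and compact, everything is transverse to the boundary, and corners are rounded when convenient. We record the orientation of a hypersurface by its normal direction.

### Foams

A *diagram* $F$ in a manifold $M$ consists of a blue hypersurface $F_b$ with boundary in $\partial M$, and a red hypersurface with boundary in $\partial M\cup F_b$. They meet along the *bindings*, which cut the diagram into *facets*. Each facet has a normal direction. Near a binding there are coordinates in which

$$\text{blue}=\{z=0\},\qquad \text{red}=\{x=0,\ z\ge0\}.\tag{1}$$

In these coordinates the red normal is $\partial_x$, and the blue normal is $\partial_z$ for $x>0$ and $-\partial_z$ for $x<0$. This is the usual flow condition $1+1=2$.

For $\dim M=1,2,3$, a diagram is respectively a collection of signed coloured points, a *web*, or a *foam*. Blue facets of a foam may carry dots $\bullet$.

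Let $w$ be a web on the boundary of the 3-ball $B$. The $\Bbbk$-module $\mathcal F(w)$ is generated by the foams bounded by $w$, modulo isotopy rel boundary and the following relations, each applied in a ball in the interior of $B$ [BHPW, Definition 2.6 and Remark 2.7].

* **(B1)** A blue sphere is $0$. With one dot it is $1$.
* **(B2)** A blue neck equals two discs decorated by $\bullet\otimes1+1\otimes\bullet-h\,(1\otimes 1)$.
* **(B3)** $\bullet^2=h\bullet+t$.
* **(D)** A dot on one side of a binding equals $h-\bullet$ on the other side.
* **(R1)** A red sphere is $-1$.
* **(R2)** A red neck equals $-1$ times two red discs.
* **(R3)** Fix $q=x^2+y^2$ or $q=x^2-y^2$. Consider the foams with blue part $\{z=0\}$ and red part $\{z=q+s,\ z\ge0\}$, for small $s<0$ and small $s>0$. They are equal if, for $s>0$, the red normal at $(0,0,s)$ points towards the blue plane. Otherwise they differ by $-1$.

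Thus (R3) replaces a red tube attached to the blue plane by a cup above the plane, or two attached red sheets by a saddle. We call (R1)–(R3) the *red moves*.

For a closed 1-manifold $c\subset\partial B$, the module $\mathcal B(c)$ is generated by the unoriented dotted surfaces in $B$ bounded by $c$, modulo isotopy rel boundary and (B1)–(B3).

The objects of the bicategory $\mathbf{Foam}$ are diagrams in an interval. Its 1-morphisms are webs in a square that avoid the left and right sides. The 2-morphisms $w\to w'$ form the module $\mathcal F$ of the web on the boundary of the cube made of $w$, $w'$ and the vertical segments joining their endpoints. Both compositions are given by gluing. Webs in a disc with fixed boundary $\Sigma$ likewise form a category $\mathbf{Foam}(\Sigma)$. Using flat tangles and $\mathcal B$ instead gives $\mathbf{BN}$ and $\mathbf{BN}(\Sigma_b)$.

In the graded setting, the degree of a foam depends only on its dotted blue surface, and $\deg h=\deg\bullet$. So all the maps below preserve degrees. They extend to formal shifts and direct sums, which we omit.

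### Heights

Fix a basepoint $*$ off the diagram, on the boundary of the disc or ball. In $\mathbf{Foam}$ it lies on the left side.

The *regions* are the components of the complement of the diagram. Give them integer *heights* $f$, starting from $f(*)=0$. Crossing a facet in its normal direction raises $f$ by $1$ if the facet is blue, and by $2$ if it is red.

This rule is consistent around a binding: in (1), if $f=n$ for $z<0$, then $f=n\pm1$ for $z>0$, $\pm x>0$. Hence heights exist whenever $M$ is simply connected. A diagram on a circle is called *balanced* if they exist. The *weight* $\operatorname{wt}\Sigma$ of an object of $\mathbf{Foam}$ is the height of its rightmost region. It is congruent to $|\Sigma_b|$ mod 2.

Extend $f$ to the diagram itself:

* a blue facet between heights $n-1$ and $n$ has height $n$;
* a red facet between heights $n-1$ and $n+1$ has height $n$, and so do its bindings.

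Call the regions, the facets (without their bindings) and the bindings *strata*. Put $g(n)=\lfloor n/2\rfloor$ and define

$$\nu(F)=\sum_{\text{strata }\sigma} g(f(\sigma))\,\chi(\sigma)\ \in\mathbb Z/2,\tag{2}$$

where $\chi$ is the ordinary Euler characteristic. In words, $\nu$ adds up the Euler characteristics of the strata of height $2$ or $3$ mod $4$.

For a foam $F$, let $F^\flat$ be the dotted surface $F_b$, with each dot on a facet of even height replaced by $h-\bullet$.

### The functors of [BHPW]

A hypersurface $S$ in an interval, disc or ball $M$ divides it into two closed *sides* $M_0\ni *$ and $M_1$, according to the parity with which a path from $*$ crosses $S$. We read the index of $M_j$ mod 2. The *standard* normal of $S$ points from $M_0$ to $M_1$. It makes $S$ a blue diagram whose regions have heights $0,1$ and whose facets have height $1$.

Regard $\mathbb Z$ as a discrete bicategory. On $\mathbf{BN}\times\{k\}$, the 2-functor $\mathcal E$ gives points, tangles and surfaces their standard normal. It then adds on the right $|k|$ red points, vertical lines or vertical squares, so that the height rises by $2k$ across them.

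For a balanced $\Sigma$ on the circle, take a web $A$ in an annulus with outer boundary $\Sigma$ and inner boundary the standard $\Sigma_b$, such that $A_b$ is radial and $A$ misses the radius through $*$. (Lemma 4, applied to the annulus cut along that radius, shows that $A$ exists.) The functor $\mathcal E_\Sigma$ inserts standard tangles into $A$ and standard surfaces into $A\times[0,1]$.

**Theorem.**

1. *For every web $w\subset\partial B$, the rule $\Phi_0(F)=(-1)^{\nu(F)}F^\flat$ defines an isomorphism $\mathcal F(w)\to\mathcal B(w_b)$.*
2. *The 2-functor $\mathcal E$ is an equivalence of bicategories. An inverse is the strict 2-functor*
$$\Phi(\Sigma)=\big(\Sigma_b,\lfloor \operatorname{wt}\Sigma/2\rfloor\big),\qquad \Phi(w)=w_b,\qquad \Phi(F\colon w\to w')=(-1)^{\nu(F)+\nu(w)}F^\flat,\tag{3}$$
*and $\Phi\mathcal E=\mathrm{id}$.*
3. *For every balanced $\Sigma$, the functor $\mathcal E_\Sigma$ is an equivalence of categories. An inverse $\Phi_\Sigma$ is given by the last two formulas in (3).*

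As in [BHPW], an equivalence of bicategories is a 2-functor that is an equivalence on every morphism category and reaches every object up to equivalence.

## 3. The sign

Suppose a transverse hypersurface cuts a diagram $F$ into $F_1$ and $F_2$, with cross-section $w$. Give all three the heights inherited from $F$. Applying $\chi(X_1\cup X_2)=\chi(X_1)+\chi(X_2)-\chi(X_1\cap X_2)$ to each stratum gives

$$\nu(F)=\nu(F_1)+\nu(F_2)+\nu(w).\tag{4}$$

In particular, the effect of a local change on $\nu$ can be computed inside the ball where it takes place.

**Lemma 1.** *Every red move has the form $(-1)^{\nu(F)}F=(-1)^{\nu(F')}F'$.*

*Proof.* Consider deleting a sphere or cutting a neck, of either colour, between regions of heights $a$ and $b$. The Euler characteristic of the surface changes by $2$, and that of each of its two sides changes by $1$. Hence

$$\nu\text{ changes by } g(a)+g(b).\tag{5}$$

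For a red surface $|a-b|=2$, so this is odd. This settles (R1) and (R2).

In (R3), let $n$ be the height below the blue plane. Let $m=n\pm1$ be the height between the plane and the red graph. The region below the plane and the region above the graph are balls throughout. The other strata change as follows.

| strata | height | tube → cup | sheets → saddle |
|---|---|---|---|
| red facets | $n$ | annulus → disc | 2 discs → 1 disc |
| blue facets under the graph | one of $n,n+1$ | annulus → disc | 2 discs → 1 disc |
| other blue facets | the other one | disc → empty | 1 disc → 2 discs |
| regions between plane and graph | $m$ | solid torus → ball | 2 balls → 1 ball |
| bindings | $n$ | circle → empty | 2 arcs → 2 arcs |

The parity of $\chi$ changes in exactly the first four rows. So $\nu$ changes by $g(n+1)+g(m)$ mod 2. This is even exactly when $m=n+1$, that is, when the red normal points towards the plane. ∎

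**Lemma 2.** *The map $\Phi_0\colon\mathcal F(w)\to\mathcal B(w_b)$ is well defined.*

*Proof.* Isotopies preserve $\nu$. Red moves do not change $F^\flat$, so Lemma 1 covers them. Relation (D) is respected because the two blue facets at a binding have consecutive heights.

It remains to check (B1)–(B3) on a blue facet of height $n$. By (5), deleting a sphere or cutting a neck changes $\nu$ by $g(n-1)+g(n)$.

If $n$ is odd, this change is even and the dots are unaltered. So each relation is sent to itself, up to an overall sign.

If $n$ is even, the change is odd and we substitute $h-\bullet$ for $\bullet$. The undotted sphere still maps to $0$. The substitution fixes $\bullet^2-h\bullet-t$, and it negates both the dotted sphere and $\bullet\otimes1+1\otimes\bullet-h\,(1\otimes1)$. These last two signs cancel against the change in $\nu$. ∎

**Example.** Take a blue sphere with a red equatorial disc. Its two chambers have heights $1$ and $-1$, and only the second contributes to (2), so $\nu=1$. With a dot on the hemisphere of height $1$, the foam maps to $-1$. With a dot on the hemisphere of height $0$, it maps to $-(h\cdot0-1)=1$. These are Blanchet's values.

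## 4. Red facets are level sets

In this section diagrams have no dots, and $M$ is a disc, a ball, or the boundary of one. On a circle, diagrams are balanced and hypersurfaces have an even number of points, so heights and sides are always defined.

Let $S\subset M$ be a hypersurface. Call a smooth function $\varphi\colon M\to\mathbb R$ with $|\varphi(*)|<1$ *regular* if every integer $n$ is a regular value of $\varphi|_{M_{n+1}}$ and of $\varphi|_S$, and the same holds on $\partial M$.

A regular function defines a diagram $\Gamma(S,\varphi)$ with blue part $S$ and red part

$$\bigcup_{n\in\mathbb Z}\ \varphi^{-1}(n)\cap M_{n+1}.$$

Off the diagram, let $f$ be $\varphi$ **rounded to the nearest even integer on $M_0$ and to the nearest odd integer on $M_1$**. Then $f$ jumps by $1$ across blue facets and by $2$ across red ones. Let the normals point towards larger $f$. Near a point of $S$ where $\varphi=n$, we obtain the model (1) by taking $x=\varphi-n$ and $M_{n+1}=\{z\ge0\}$. So $\Gamma(S,\varphi)$ is a diagram, and $f$ is its height function.

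Conversely, call a smooth function $\varphi$ a *potential* of a diagram $F$ if:

* $|\varphi-n|<1$ on each region of height $n$;
* $n-1<\varphi<n$ on each blue facet of height $n$;
* on each red facet of height $n$, including its bindings, $\varphi=n$ and $d\varphi$ is positive on the red normal.

A potential of $F$ restricts to a potential of $\partial F$.

**Lemma 3.** *The potentials of a diagram $F$ form a nonempty convex set. Every potential $\varphi$ is regular for $F_b$ and satisfies $\Gamma(F_b,\varphi)=F$.*

*Proof.* The three conditions are convex. They can be met locally near a point of height $n$. Use $\varphi=n$ in a region, $\varphi=n-\frac12$ near a blue facet, and $\varphi=n+x$ near a red facet or binding, where $x$ is a coordinate that vanishes on the red part and increases along its normal.

Patch these local solutions $\varphi_i$ with a partition of unity $\rho_i$. At a red point all the $\varphi_i$ have the same value, so $d(\sum\rho_i\varphi_i)=\sum\rho_i\,d\varphi_i$ there. Hence the result is a potential.

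For any potential, the three conditions show that $\varphi^{-1}(n)\cap M_{n+1}$ is exactly the red part of height $n$, and that rounding $\varphi$ recovers the heights of the regions. Regularity follows from the third condition, since the red part is transverse to $F_b$, $\partial M$ and $\partial F_b$. ∎

**Lemma 4 (existence).** *Let $M$ be a disc or a ball, $w$ a diagram on $\partial M$, and $S\subset M$ a hypersurface with $\partial S=w_b$. Then there is a regular $\varphi$ with $\partial\Gamma(S,\varphi)=w$. We may require $\varphi=\frac12$ near a given compact set $K\subset\operatorname{int}M$.*

*Proof.* Extend a potential of $w$ to a smooth function $\varphi$ on $M$ that equals $\frac12$ near $K$. The points where regularity fails form a compact set disjoint from $\partial M\cup K$. Choose a cutoff function $\rho$ equal to $1$ near this set and to $0$ near $\partial M\cup K$. By Sard's theorem, $\varphi+a\rho$ is regular for almost every small $a\in\mathbb R$. ∎

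**Lemma 5 (uniqueness).** *Two foams in $B$ with the same boundary $w$ and the same blue surface $S$ are related by red moves and by isotopies rel boundary that preserve $S$.*

*Proof.* Choose potentials $\varphi_0,\varphi_1$ of the two foams, and put $\varphi_s=(1-s)\varphi_0+s\varphi_1$ for $s\in I=[0,1]$. By convexity, every $\varphi_s$ restricts to a potential of $w$. Call $(p,s)$ *critical* if $\varphi_s(p)$ is an integer $n$ and either

* (a) $p\in M_{n+1}$ and $d\varphi_s(p)=0$, or
* (b) $p\in S$ and $d(\varphi_s|_S)(p)=0$.

*Making the path generic.* The critical points form a compact subset of the interior of $B\times I$. Choose a cutoff function $\rho$ supported in that interior and equal to $1$ on a neighbourhood $U$ of this subset. Add $\rho(p,s)\lambda(p)$ to $\varphi_s(p)$, where $\lambda$ is a small affine function on $\mathbb R^3\supset B$.

All critical points still lie in $U$, where $\lambda$ varies the value and the differential of $\varphi_s$ freely. By parametric Sard, for almost every $\lambda$ the equations in (a) are cut out transversely both on $B\times I$ and on $S\times I$, and those in (b) are cut out transversely on $S\times I$.

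Type (a) imposes four equations and type (b) imposes three. So there are finitely many critical points, and none of type (a) lies on $S$. At each of them the Jacobian determinant of the equations is $\pm\,\partial_s\varphi_s\cdot\det H$, where $H$ is the Hessian of $\varphi_s$ in case (a) and of $\varphi_s|_S$ in case (b). Hence both factors are nonzero.

*Following the path.* Away from the critical points, the red part of $\Gamma(S,\varphi_s)$ varies smoothly with $s$, stays transverse to $S$, and is fixed on $\partial B$. By isotopy extension it moves by an ambient isotopy preserving $S$. It remains to look in a small ball around each critical point $(p,s_0)$.

Since $\partial_s\varphi_s\ne0$, the equation $\varphi_s=n$ can be solved there as $s-s_0=u$, for a function $u$ defined near $p$. So the red part runs through the level sets of $u$ in $M_{n+1}$.

In case (a), $p$ is a nondegenerate critical point of $u$. The Morse lemma gives $u=\pm x^2\pm y^2\pm z^2$. The change is (R1) if the three signs agree, and (R2) otherwise.

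In case (b), $p$ is a nondegenerate critical point of $u|_S$, and $du(p)\neq0$. Take Morse coordinates $x,y$ for $u|_S$ and extend them off $S$. Put $z=\pm(u-u|_S(x,y))$, with the sign chosen so that $M_{n+1}=\{z\ge0\}$. The red part is then

$$\{z=q\pm(s-s_0),\ z\ge0\},\qquad q\in\{x^2+y^2,\ x^2-y^2,\ -x^2-y^2\}.$$

The first two cases are (R3). In the third, a red dome on the blue plane appears or disappears. Applying (R3) at the base of the dome turns it into a sphere, which (R1) removes. ∎

## 5. Proof of the theorem

**Part 1.** We construct an inverse $\Psi$ of $\Phi_0$. Let $S$ be a surface bounded by $w_b$, with a set $P$ of dots. By Lemma 4, $S$ has a *lift*: an undotted foam $F$ with $\partial F=w$ and $F_b=S$.

Move $P$ off the bindings. Let $F[P]$ be $F$ decorated at each point of $P$ by $\bullet$ if the facet has odd height, and by $h-\bullet$ if it has even height. By (D), the points of $P$ can cross bindings without changing $F[P]$. Define

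$$\Psi(S,P)=(-1)^{\nu(F)}F[P]\in\mathcal F(w).$$

By Lemmas 5 and 1 this is independent of the lift, since $P$ can be moved out of the way of each red move. It is invariant under isotopy, since an ambient isotopy carries lifts to lifts.

Now consider one of the relations (B1)–(B3), among surfaces $S_i$ that agree outside a ball $K$. Apply Lemma 4 to one of them, with $\varphi=\frac12$ near $K$. The same $\varphi$ is regular for every $S_i$, and the lifts $\Gamma(S_i,\varphi)$ agree outside $K$. Inside $K$ they are blue, with regions of heights $0,1$ and facets of height $1$. So they all have the same $\nu$, and their dots in $K$ are unaltered. Thus $\Psi$ sends the relation to the same relation among foams, and descends to $\mathcal B(w_b)$.

The substitution $\bullet\mapsto h-\bullet$ is an involution, so $\Phi_0\Psi=\mathrm{id}$. Using a foam, without its dots, as the lift of its own blue surface gives $\Psi\Phi_0=\mathrm{id}$.

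**Part 2.** *$\Phi$ is a strict 2-functor.* Objects joined by a web have the same weight, so (3) makes sense. Heights vanish on the left side, so they are compatible with gluing, and so is $F\mapsto F^\flat$.

Put $e(F)=\nu(F)+\nu(w)$ for $F\colon w\to w'$. For a vertical composite with $F'\colon w'\to w''$, formula (4) gives

$$e(F'F)=\nu(F')+\nu(F)+\nu(w')+\nu(w)=e(F')+e(F).$$

For a horizontal composite along $\Sigma$, formula (4) contributes $\nu(\Sigma\times I)$ for the foam and $\nu(\Sigma)$ for its source. These terms are equal, so $e$ is again additive. Identity 2-morphisms, associators and unitors are traces of isotopies. Their strata are products of the strata of the source with an interval, so $e=0$ on them.

*$\Phi\mathcal E=\mathrm{id}$.* This is clear on objects and 1-morphisms. In the image of a dotted surface, all dots lie at height $1$. Strata of height $0$ or $1$ do not contribute to $\nu$. Every other stratum is the product of a stratum of the source with an interval. So $e=0$.

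*$\mathcal E$ is an equivalence.* By Part 1, $\Phi$ is fully faithful on each morphism category. It is also surjective on the objects of that category. Indeed, if there is a tangle $\Phi(\Sigma)\to\Phi(\Sigma')$, then $\operatorname{wt}\Sigma$ and $\operatorname{wt}\Sigma'$ have the same parity and the same value of $g$, so they are equal. The boundary of the square is therefore balanced, and Lemma 4 lifts the tangle to a web $\Sigma\to\Sigma'$. Hence $\Phi$ is an equivalence on morphism categories. Since $\Phi\mathcal E=\mathrm{id}$, so is $\mathcal E$.

Finally, $\Sigma$ and $\mathcal E\Phi(\Sigma)$ have the same image under $\Phi$. Lift the identity tangle of this image to webs between them in both directions. The two composites map to identity tangles. By full faithfulness they are isomorphic to identity webs. So $\Sigma$ is equivalent to $\mathcal E\Phi(\Sigma)$, and $\mathcal E$ is an equivalence with inverse $\Phi$.

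**Part 3.** The vertical composition formula above shows that $\Phi_\Sigma$ is a functor. It is fully faithful by Part 1 and surjective on objects by Lemma 4, so it is an equivalence.

Consider $\mathcal E_\Sigma(S)$ for a dotted surface $S$. Since $A$ misses the radius through $*$, the inner cylinder has regions of heights $0,1$ and facets of height $1$. Every stratum of any other height lies over the annulus and is a product. As in Part 2, $e=0$ and no dot is altered.

Hence $\Phi_\Sigma\mathcal E_\Sigma$ merely adds a radial collar to tangles and surfaces, so it is isomorphic to the identity functor. Therefore $\mathcal E_\Sigma$ is an equivalence with inverse $\Phi_\Sigma$. ∎

## References

* **[BN]** D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005), 1443–1499.
* **[BHPW]** A. Beliakova, M. Hogancamp, K. K. Putyra, S. M. Wehrli, *On the functoriality of $\mathfrak{sl}_2$ tangle homology*, Algebr. Geom. Topol. 23 (2023), 1303–1361; arXiv:1903.12194. Statement numbers refer to the 2019 preprint.
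* **[Bl]** C. Blanchet, *An oriented model for Khovanov homology*, J. Knot Theory Ramifications 19 (2010), 291–312.
* **[EST]** M. Ehrig, C. Stroppel, D. Tubbenhauer, *Generic $\mathfrak{gl}_2$-foams, web and arc algebras*, arXiv:1601.08010.
* **[GMW]** L. J. Goertz, L. Marino, P. Wedrich, *Monoidal 2-categories from foam evaluation*, arXiv:2602.11120.
* **[Hi]** M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.
* **[KW]** V. Krushkal, P. Wedrich, *$\mathfrak{gl}_2$ foams and the Khovanov homotopy type*, arXiv:2101.05785.
* **[RW]** L.-H. Robert, E. Wagner, *A closed formula for the evaluation of $\mathfrak{sl}_N$-foams*, arXiv:1702.04140.
* **[Sa]** T. Sano, *Fixing the functoriality of Khovanov homology: a simple approach*, arXiv:2008.02131.
* **[Sc]** L. Schelstraete, *Rewriting modulo in diagrammatic algebras and application to categorification*, arXiv:2502.03028.
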